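\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\cR{\mathcal{R}}
\def\ol{\overline{L}}
\def\od{\overline{D}}
\def\oz{\overline{z}}
\def\oze{\overline{\zeta}}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}

\begin{document}
\title{Singular sums of squares in $L^p$ and H\"older norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bove, Derridj, Kohn and Tartakoff showed that $L\ol+\ol|z|^{2k}L$ loses
$\frac{k-1}{m}$ derivatives in $L^2$ Sobolev norms on certain rigid
hypersurfaces of type $2m$. We determine the loss in all $L^p$ Sobolev,
Besov and H\"older norms, on an arbitrary smooth hypersurface of finite type
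in $\C^2$. The coefficient $|z|^{2k}$ may be replaced by any smooth
$a(z)\ge0$ vanishing to finite order, and some dependence on $t$ is allowed.

The critical loss is given by an explicit geometric formula and is the same
in all these spaces. On a pseudoconvex hypersurface we obtain a necessary
and sufficient condition for each value of the loss, the endpoint included.
In particular the operator above loses exactly $\frac{k-1}{m}$ derivatives
in each of these spaces. Without pseudoconvexity, the endpoint may hold in
$L^2$ and fail in H\"older norms.
\end{abstract}
\maketitle

\section{Introduction and statement of theorems}

Kohn \cite{K} discovered that
$$P_k=L\ol+\ol|z|^{2k}L,\qquad L=\partial_z+i\oz\partial_t,$$
is hypoelliptic although it loses $k-1$ derivatives in $L^2$ Sobolev norms.
He also showed that it loses at least $k$ derivatives in the integer $C^j$
norms. Bove, Derridj, Kohn and Tartakoff \cite{BDKT} took
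$L=\partial_z+iF_z\partial_t$ with
\begin{equation}\label{F}
F_{z\oz}=|z|^{2(m-1)}g,\quad g(0)\neq0,\qquad F_z=\oz|z|^{2(m-1)}h.
\end{equation}
They proved that $Pu\in H^s$ implies $u\in H^{s-\frac{k-1}{m}}$, and that
this is optimal for radial $F$. Khanh, Pinton and Zampieri \cite{KPZ}
obtained the same loss for subharmonic $F$ of type $2m$ with
$|F_z|\lesssim|z|F_{z\oz}$ and $|zF_{z\oz\oz}|\lesssim F_{z\oz}$, and asked
whether finite type is enough. For the associated first order systems,
Baracco and Zampieri \cite{BZ} treated other coefficients and found that
the loss depends on the position of their zeros.

These are $L^2$ results. The closest earlier work to ours is that of Street
\cite{Str}. He constructed parametrices for $P_k$, which is the case $m=1$,
and for some related operators, and deduced their $L^p$ ($1<p<\infty$) and
Lipschitz regularity.

Here the Levi form may degenerate to any finite order, depend on $t$, and
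change sign. Near $0\in\C\times\R$ write $x=(z,t)$, $T=-i\partial_t$, and
$$\ol=\partial_{\oz}+A(z,t)T,\qquad L=\partial_z-\overline{A}T,\qquad
[L,\ol]=\lambda T,$$
where $A$ is smooth and $\lambda=2\re LA$. The hypersurface
$\operatorname{Im}z_2=F(z,\re z_2)$ corresponds to $A=F_{\oz}/(1+iF_t)$. We
study
\begin{equation}\label{P}
P=(L+c_1)\ol+(\ol+c_2)\,aL,
\end{equation}
where $a\ge0$, $c_1$, $c_2$ are smooth and $a(0)=0$. Up to sign this
includes all sums of squares $\ol^*\ol+\sum(a_iL)^*a_iL$ with $a_i(0)=0$.

Write $\exp(\zeta L+\oze\,\ol)x=(z+\zeta,q_x(\zeta))$. These points, for
$|\zeta|\le r$, form the \emph{horizontal disc} $H(x,r)$. For large $\tau$
define $\rho=\rho(x,\tau)$ and $\alpha=\alpha(x,\tau)$ by
$$\tau\rho^2\max_{H(x,\rho)}|\lambda|=1,\qquad \alpha=\max_{H(x,\rho)}a.$$
We assume throughout:
\begin{itemize}
\item[(H1)] Neither $\lambda$ nor $a$, restricted to $H(0,r)$, vanishes to
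infinite order at $0$.
\item[(H2)] $|\partial_ta(x)|\lesssim\tau^{1-\delta_0}\alpha(x,\tau)$ for
some $\delta_0>0$, all $x$ near $0$ and all large $\tau$.
\end{itemize}
For $\lambda$, (H1) is the finite type condition: the type of $x$ is $2$
plus the order of vanishing of $\lambda|_{H(x,r)}$ at $x$. Condition (H2)
is automatic when $a=a(z)$.

We fix a sufficiently small neighborhood $\Omega$ of $0$, and $\U$ denotes
any nonempty open subset of $\Omega$. The loss is governed by the condition
\begin{equation}\tag{$G_\sigma$}
\rho(x,\tau)^2\lesssim\tau^\sigma\alpha(x,\tau)\quad
\text{for large $\tau$, locally uniformly in $x\in\U$.}
\end{equation}

As for norms, $\X^s$ ($s\in\R$) stands for any of the Sobolev spaces
$H^s_p$, $1<p<\infty$, or Besov spaces $B^s_{p,q}$, $1\le p,q\le\infty$.
These include the H\"older--Zygmund spaces $C^s_*=B^s_{\infty,\infty}$. We
say that $P$ \emph{has loss $\sigma$ at $\X^s$} if, for distributions on
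any open subset of $\U$,
$$Pu\in\X^s_{\rm loc}\implies u\in\X^{s-\sigma}_{\rm loc}.$$

\begin{proposition}\label{p1}
If $(G_\sigma)$ holds, then $P$ has loss $\sigma+\eps$ at every $\X^s$, for
every $\eps>0$.
\end{proposition}

\begin{proposition}\label{p2}
If $(G_\sigma)$ holds and $\lambda$ does not change sign in $\U$, then $P$
has loss $\sigma$ at every $\X^s$.
\end{proposition}

\begin{proposition}\label{p3}
If $P$ has loss $\sigma$ at one space $\X^s$, then $(G_{\sigma+\eps})$
holds for every $\eps>0$. If in addition $\lambda$ does not change sign in
$\U$, then $(G_\sigma)$ holds.
\end{proposition}

\begin{proposition}\label{p4}
Let $z=x_1+ix_2$, $A=x_1^2/2$, $a=(x_1-x_2^2)^2$, $c_1=c_2=0$ and $0\in\U$.
Then $(G_0)$ holds and $P$ has loss $0$ at $L^2$, but $P$ does not have
loss $0$ at $C^s_*$ for any $s>0$.
\end{proposition}

\begin{theorem}\label{t1}
$P$ is hypoelliptic in $\Omega$. At every $\X^s$, the infimum of its losses
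in $\U$ is the finite number $\inf\{\sigma:(G_\sigma)\text{ holds}\}$. If
$\lambda$ does not change sign in $\U$, the following are equivalent for
each $\sigma$:
\begin{itemize}
\item[(i)] $(G_\sigma)$ holds;
\item[(ii)] $P$ has loss $\sigma$ at one space $\X^s$;
\item[(iii)] $P$ has loss $\sigma$ at every space $\X^s$.
\end{itemize}
This equivalence is false in general when $\lambda$ changes sign.
\end{theorem}

\begin{theorem}\label{t2}
Let $a=|z|^{2k}$, $k\ge1$, and $0\in\U$. Let $n$ be the least type of a
point of $\U\cap\{z=0\}$. At every $\X^s$ the infimum of the losses of $P$
is $2(k-1)/n$, and it is attained if $\lambda$ does not change sign. In
particular, under \eqref{F},
$$Pu\in\X^s_{\rm loc}\implies u\in\X^{s-\frac{k-1}{m}}_{\rm loc},$$
and this cannot be improved in any of these spaces.
\end{theorem}

Condition (H2) cannot be omitted. Take $A=x_1^{q-1}/2$ with $q$ even,
$a=t^{2l}+x_1^{2k}$ and $c_1=c_2=0$. Then (H2) holds exactly when $k<lq$.
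On functions independent of $x_2$, $P$ is a multiple of the operator of
Bove, Mughetti and Tartakoff \cite{BMT}, which is not hypoelliptic when
$k\ge lq$. When $\lambda$ changes sign, we do not decide whether the
endpoint always holds for $1<p<\infty$, or for the special coefficient
$|z|^{2k}$.

The proofs make $\ol u$ into a second unknown. After rescaling, the loss
appears only as a small coupling constant in a first order system, and the
main work is a local estimate for that system (Lemma \ref{planar}). The
scales $\rho$ are those of Nagel, Stein and Wainger \cite{NSW} and, at
fixed frequency, of Christ \cite{C}. The endpoint follows from a Liouville
theorem by blow-up, in the manner of Simon's proof of the Schauder
estimates \cite{Si}.

\section{Preliminary Observations and Lemmas}

By (H1) there is an integer $d\ge2$ such that, near $0$,
\begin{equation}\label{d}
\tau^{-1/2}\lesssim\rho\lesssim\tau^{-1/d},\qquad\alpha\gtrsim\rho^d.
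\end{equation}
An exponent written $C$ depends only on $d$. Constants implied by
$\lesssim$ and $\asymp$ may depend on fixed auxiliary parameters, but not
on $x$ or on the large parameters $\tau,R,N$. We write $\Delta(\zeta,r)$
for a disc, $\Delta_r=\Delta(0,r)$ and $Q_R=\Delta_R\times(-R,R)$. We use
freely the equivalence of all norms on polynomials of bounded degree.

\subsection{A first order system and its rescaling}

Set
$$e=(\ol+c_2)a,\qquad c_3=\frac{c_1-La}{1+a},\qquad w=(1+a)\ol u+eu.$$
Since $(\ol+c_2)aLu=aL\ol u-a\lambda Tu+eLu$, the equation $Pu=f$ becomes
\begin{equation}\label{sys}
\Big(\ol+\frac{e}{1+a}\Big)u=\frac{w}{1+a},\qquad
(L+c_3)w=\big(a\lambda T+(Le+c_3e)\big)u+f.
\end{equation}
We read this system in the charts
$$\Phi_{x,\tau}(\zeta,\theta)=\big(z+\rho\zeta,\ q_x(\rho\zeta)+\theta/\tau\big).$$
In a chart, $T$ means $-i\partial_\theta$. A family of functions $r$ is
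called \emph{small} if, for some $\delta>0$ and all $\gamma$,
$|\partial^\gamma r|\lesssim\tau^{-\delta(1+|\gamma|)}$ on
$Q_{\tau^\delta}$. We decrease $\delta$ when necessary.

\begin{lemma}\label{scale}
{\rm(i)} In the chart $\Phi_{x,\tau}$,
$$\rho\ol=\partial_{\oze}+(A_0(\zeta)+r_1)T,\qquad
\tau\rho^2\lambda=\ell(\zeta)+r_2,\qquad a/\alpha=b(\zeta)+r_3.$$
Here the $r_i$ are small; $A_0$, $\ell=2\re\partial_\zeta A_0$ and $b$ are
polynomials of degree at most $d$ and norm $\asymp1$; and $b\ge0$ on
$\Delta_{\tau^\delta}$.

{\rm(ii)} Let $1\le R\le\tau^\delta$, $x'\in\Phi_{x,\tau}(Q_R)$ and
$\frac18\le\tau'/\tau\le8$. Then $\rho(x',\tau')/\rho(x,\tau)$,
$\alpha(x',\tau')/\alpha(x,\tau)$ and their reciprocals are $O(R^C)$. The
map $\Phi_{x,\tau}^{-1}\Phi_{x',\tau'}$ and its inverse are $O(R^C)$ on
$Q_R$.
\end{lemma}

\begin{proof}
In the undilated chart $(z+\zeta,q_x(\zeta)+\theta)$ we have
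$\ol=\partial_{\oze}+A^xT$, with $A^x$ bounded in $C^\infty$. The rays of
the plane $\theta=0$ are horizontal, so $\oze A^x(\zeta,0)$ is real. After
dilation the coefficient is $\tilde A=\tau\rho A^x(\rho\zeta,\theta/\tau)$.
Let $A_0$ be the Taylor polynomial of degree $d$ of $\tilde A(\zeta,0)$. By
\eqref{d},
\begin{equation}\label{taylor}
(S\partial)^\gamma(\tilde A-A_0)=O(\rho S^{d+1})\quad\text{on }Q_S,\qquad
1\le S\le\rho^{-1/2}.
\end{equation}
Now $A_0=\zeta G$ with $G$ real, and
$\ell=(2+\zeta\partial_\zeta+\oze\partial_{\oze})G$, so
$\|A_0\|\asymp\|\ell\|$. On $Q_1$,
$$\tau\rho^2\lambda=2\re\big(\partial_\zeta\tilde A-\overline{\tilde A}\,T\tilde A\big)
=\ell+O(\rho+\rho\|A_0\|).$$
The definition of $\rho$ gives $\|\ell\|\asymp1$, and so $r_1,r_2$ are
small.

Let $x'=\Phi_{x,\tau}(\zeta_0,\theta_0)$ as in (ii). In the chart,
$H(x',r\rho)$ is a graph over the disc of center $\zeta_0$ and radius $r$,
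of height $O((R+r)^{d+1})$, as long as $R+r$ is at most a small power of
$\tau$. The ratio $r=\rho(x',\tau')/\rho$ therefore solves
$$r^2\Big(\sup_{\Delta(\zeta_0,r)}|\ell|+O(\tau^{-\delta})\Big)=\tau/\tau'.$$
The supremum is $O((R+r)^d)$, and it is $\gtrsim1$ if $r\ge R+1$. Hence
$R^{-d/2}\lesssim r\lesssim R$. This proves (ii), with a smaller $\delta$,
except for the assertion on $\alpha$.

Let $\beta$ be the Taylor polynomial of degree $d$ of $a/\alpha$ in
$(\zeta,\theta)$. By \eqref{d} its remainder obeys the bound
\eqref{taylor}, so $\|\beta(\cdot,0)\|\asymp1$. Apply (H2) at the points of
$\Phi_{x,\tau}(Q_1)$, whose horizontal discs lie in a bounded part of the
chart. This gives
$\|\partial_\theta\beta\|\lesssim\tau^{-\delta_0}\|\beta\|+\rho$. Hence
$\|\beta\|\asymp1$, and (i) holds with $b=\beta(\cdot,0)+\rho^{1/2}$.
Finally, $\alpha(x',\tau')/\alpha$ differs by a negative power of $\tau$
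from $\sup_{\Delta(\zeta_0,r)}b$, and
$(r/R)^d\lesssim\sup_{\Delta(\zeta_0,r)}b\lesssim R^d$. Decreasing $\delta$
once more completes (ii).
\end{proof}

Put $\ol_0=\partial_{\oze}+A_0T$, and let $L_0$ be its conjugate. We shall
estimate solutions of
\begin{equation}\label{model}
(\ol_0+\cR_1)u=\kappa(w+\cR_2w+h),\qquad
(L_0+\cR_3)w=(\V(T)+\cR_4)u+g,
\end{equation}
where each $\cR_i$ has the form $rT+r'$. Let $R$ be large, let
$\frac12\le|\xi|\le2$, and let $A_0,\ell,b$ have degree at most $d$ and
norm $\asymp1$. We allow two cases:
\begin{itemize}
\item[(I)] $\V(\xi)=\xi b\ell+b_{\zeta\oze}$ and $\kappa\ge0$, with $b\ge0$
and $\kappa b\le\kappa_0$ on $\Delta_{3R}$;
\item[(II)] $\V(\xi)=\nu\xi\ell$ with $0\le\nu\le\frac18$, $\xi\ell\le0$,
and $b=\kappa=1$.
\end{itemize}
The constant $\kappa_0=\kappa_0(d)\le\frac18$ is fixed in Lemma
\ref{coer}. We take $\Omega$ so small that $a<\kappa_0/2$ on its closure.
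By \eqref{sys} and Lemma \ref{scale}, the functions
\begin{equation}\label{UV}
U=\alpha\rho^{-2}\,u\circ\Phi_{x,\tau},\qquad
V=\rho^{-1}w\circ\Phi_{x,\tau},\qquad g=f\circ\Phi_{x,\tau}
\end{equation}
solve \eqref{model} in case (I), for $3R\le\tau^\delta$. Here $h=0$,
$\kappa=\alpha/(1+a(x))$, and the coefficients of the $\cR_i$ are small.

\subsection{Estimates at a fixed frequency}

Let $\od=\partial_{\oze}+\xi A_0$, $D=-\od^*$, $\V=\V(\xi)$ and
$\Lambda=[D,\od]=\xi\ell$. For compactly supported $v\in H^1$,
\begin{equation}\label{basic}
\|Dv\|^2-\|\od v\|^2=\int\Lambda|v|^2.
\end{equation}
Define functions $\varrho$, $\tilde b$, $m$ of $\zeta$ by
$$\varrho^2\sup_{\Delta(\zeta,\varrho)}|\Lambda|=1,\qquad
\tilde b=\sup_{\Delta(\zeta,\varrho)}|b|,\qquad m=\tilde b/\varrho^2.$$
Then $|b\Lambda|\le m$, $|\V|\lesssim m$ and
$|\nabla b|^2\lesssim m\tilde b$. Also $\varrho=o(R)$ on $\Delta_{2R}$.

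\begin{lemma}\label{coer}
For any nonzero real polynomials $\Lambda,b$ of degree at most $d$, and
compactly supported $v\in H^1$,
\begin{equation}\label{c1}
\int m|v|^2\lesssim\int\big(|b||Dv|^2+\tilde b|\od v|^2\big),
\end{equation}
with a constant depending only on $d$. If $\kappa_0$ is small, then in
cases {\rm(I)} and {\rm(II)} there is a constant $K_0$ such that
$K_0\kappa\tilde b\le\frac14$ on $\Delta_{2R}$ and
\begin{equation}\label{c2}
\int m|v|^2\lesssim\int\V|v|^2+K_0\int\tilde b|\od v|^2,\qquad
v\in H^1_0(\Delta_{2R}).
\end{equation}
\end{lemma}

\begin{proof}
Translate and dilate $\Delta(\zeta,\varrho(\zeta))$ to $\Delta_1$, and
divide $b$ by $\tilde b(\zeta)$. Multiplying $v$ by a unimodular factor, we
may assume that the coefficient of $\od$ is $\zeta$ times a real
polynomial. The coefficients then range over a compact set. We claim that
for each $\eta>0$,
$$\int_{\Delta_{1/4}}|v|^2\le
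C_\eta\int_{\Delta_{1/2}}\big(|b||Dv|^2+|\od v|^2\big)
+\eta\int_{\Delta_{1/2}}|v|^2.$$
Otherwise the ellipticity of $\od$ and Rellich's theorem give, for limiting
coefficients, a smooth $v\not\equiv0$ with $\od v=0$ and $bDv=0$. Then
$Dv=0$, hence $\Lambda v=0$, a contradiction.

The function $\varrho$ is $1$-Lipschitz. So $\C$ is covered by discs
$\Delta(\zeta_i,\varrho(\zeta_i)/4)$ whose doubles have bounded overlap,
and $m\asymp m(\zeta_i)$, $\tilde b\asymp\tilde b(\zeta_i)$ on the doubles.
Summing, with $\eta$ small, gives \eqref{c1}.

In case (I), integration by parts gives
$$\int b|Dv|^2=\int\V|v|^2+\int b|\od v|^2+2\re(b_\zeta\od v,v).$$
Since $|b_\zeta|^2\lesssim m\tilde b$, \eqref{c2} follows with some
$K_0=K_0(d)\ge2$. We set $\kappa_0=1/(4K_0)$. In case (II), \eqref{basic}
gives $\|Dv\|\le\|\od v\|$ and $\int\V|v|^2\ge-\frac18\|\od v\|^2$, so we
can take $K_0=\frac14$.
\end{proof}

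Write $|u,w|_r=\int_{\Delta_{rR}}(|u|+\sqrt\kappa\,|w|)$. In the next lemma
it is essential that the exponent $C$ does not depend on $K$.

\begin{lemma}\label{planar}
Fix $K$ and $1\le r<r'\le2$. Assume {\rm(I)} or {\rm(II)}, and
$\kappa\ge R^{-K}$. If $u,w,g,h\in L^1(\Delta_{r'R})$ satisfy
$$\od u=\kappa(w+h),\qquad Dw=\V u+g,$$
then $|u,w|_r\lesssim R^C|g,h|_{r'}+R^{-1}|u,w|_{r'}$.
\end{lemma}

\begin{proof}
Suppose first that all four functions are in $L^2$, so that
$u,w\in H^1_{\rm loc}$. Dilate $\Delta_R$ to $\Delta_1$. With
$B=\sup_{\Delta_R}b$, replace $(b,\kappa,w,h,g)$ by
$(b/B,\kappa B,Rw/B,Rh/B,R^2g/B)$. The system and \eqref{c2} keep their
form. In the new variables $N=\sup_{\Delta_1}|\Lambda|$ satisfies
$R^2\lesssim N\lesssim R^{d+2}$, and on $\Delta_2$
$$N^{-1/2}\lesssim\varrho\lesssim N^{-\frac1{d+2}},\qquad
N^{-d}\lesssim m\lesssim N,\qquad N^{-K}\lesssim\kappa\le1.$$
Put $c=1/(16d)$ and
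$$E_r=\int_{\Delta_r}(m|u|^2+\kappa|w|^2),\qquad
I=\int_{\Delta_{r'}}(m^{-1}|g|^2+\kappa|h|^2),\qquad E=E_{r'}+I.$$
The equations give
\begin{equation}\label{flux}
\partial_{\oze}(u\overline w)=\kappa|w|^2+\V|u|^2+\kappa h\overline w+u\overline g.
\end{equation}
Thus, on $\Delta_{r'}$, we have
$\|\partial_{\oze}(u\overline w)\|_{L^1}\lesssim E$, $\|Dw\|^2\lesssim NE$
and $\|\od u\|^2\lesssim\kappa E$. The main point is that, for every fixed
$r_1<r'$,
\begin{equation}\label{prod}
\|u\overline w\|_{L^1(\Delta_{r_1})}\lesssim N^{-c}E.
\end{equation}

To prove this, split $\Delta_{r_1}$ into the sets
$Z_\pm=\{\pm b\Lambda\ge N^{3/4}\}$ and the remainder $Z_0$. Take
$r_1<r_2<r'$ and a cut-off $\chi\in C_0^\infty(\Delta_{r_2})$ equal to $1$
on $\Delta_{r_1}$. Let
$$\varphi=\chi\min\big(1,\ N^{-3/4}\Lambda_+\sup\nolimits_{\Delta_2}b\big).$$
Then $\varphi=1$ on $Z_+$, $|\nabla\varphi|\lesssim N^{1/4}$, and
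$\Lambda\gtrsim N^{3/4}\varphi$ where $\varphi>0$. Applying \eqref{basic}
to $\varphi^kw$ gives
$$N^{3/4}\int\varphi^{2k+1}|w|^2\lesssim NE+N^{1/2}\int\varphi^{2k-2}|w|^2.$$
Where $\varphi^3$ exceeds a large multiple of $N^{-1/4}$, the last term is
absorbed on the left. The rest of it is
$O(N^{1/2-(k-1)/6}E/\kappa)=O(E)$ for $k$ large. Hence
$\int_{Z_+}|w|^2\lesssim N^{1/4}E$, while $\int_{Z_+}|u|^2\le N^{-3/4}E$
because $m\ge N^{3/4}$ there.

The same argument, with $u,\od,\Lambda_-$ in place of $w,D,\Lambda_+$,
gives $\int_{Z_-}|u|^2\lesssim N^{-3/4}\kappa E$, while
$\int_{Z_-}|w|^2\le E/\kappa$. So
$\|u\overline w\|_{L^1(Z_+\cup Z_-)}\lesssim N^{-1/4}E$.

The polynomial $b\Lambda/N$ has norm $\asymp1$ and degree at most $2d$, so
$|Z_0|\lesssim N^{-2c}$ by the Remez inequality. Consequently
$\int_{Z_0}|\zeta-\zeta'|^{-1}d\zeta\lesssim N^{-c}$ for all $\zeta'$.
Cauchy's formula for $\chi u\overline w$ now bounds the integral over
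$Z_0$, and we obtain
$$\|u\overline w\|_{L^1(\Delta_{r_1})}\lesssim
N^{-c}\big(E+\|u\overline w\|_{L^1(\Delta_{r_2})}\big).$$
Since $\|u\overline w\|_{L^1(\Delta_{r'})}\lesssim N^{d+K}E$, finitely many
iterations prove \eqref{prod}.

Now let $\chi\in C_0^\infty(\Delta_{r'})$ equal $1$ on $\Delta_r$.
Integrating \eqref{flux} against $\chi^2$ and using \eqref{prod}, we find
$$\int\chi^2(\kappa|w|^2+\V|u|^2)\lesssim N^{-c}E+(EI)^{1/2}.$$
Since $K_0\kappa\tilde b\le\frac14$ and
$\tilde b=\varrho^2m\lesssim N^{-c}m$, we also have
$$K_0\int\tilde b|\od(\chi u)|^2\le\tfrac12\int\chi^2\kappa|w|^2+O(I+N^{-c}E).$$
So \eqref{c2}, applied to $\chi u$, yields
$E_r\lesssim N^{-c}E_{r'}+N^cI$. Iterating over intermediate radii gives,
for every $K'$,
\begin{equation}\label{L2}
E_r\lesssim N^{-K'}E_{r'}+N^cI.
\end{equation}

Return to the original variables and to $L^1$ data. Subtract
$\kappa h*\frac1{\pi\zeta}$ from $u$ and $g*\frac1{\pi\oze}$ from $w$. The
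new pair solves the same system with data in $L^{3/2}$. Repeating this once
gives data $g',h'\in L^2$. Both $\|g'\|+\sqrt\kappa\|h'\|$ and the norms
$|\cdot,\cdot|_{r'}$ of the subtracted pairs are $O(R^C|g,h|_{r'})$. By
interior estimates for $\partial_\zeta$ and $\partial_{\oze}$, the $L^2$
norm of the remaining pair on a slightly smaller disc is
$O(R^{C+K}(|u,w|_{r'}+|g,h|_{r'}))$. Apply \eqref{L2} on that disc, with
$K'$ large.
\end{proof}

\subsection{Return to three variables}

Let $S=R^{C_1}$, where $C_1=C_1(d)\ge d+2$ is chosen in the next proof. For
$\phi$ smooth on $\Delta_3\times(-1,1)$, with compact support in the second
variable, set
$$u^\phi(\zeta)=\int e^{-i\xi\theta}\phi(\zeta/R,\theta/S)\,u(\zeta,\theta)\,d\theta.$$
Here $u$ may be an integrable function of $\zeta$ with values in a Sobolev
space of negative order in $\theta$. Define, using only $\phi$ independent
of $\zeta$,
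$$[u,w]_{l,r}=\sup\big\{|u^\phi,w^\phi|_r:\
\phi\in C_0^\infty(-1,1),\ \|\phi\|_{C^l}\le1\big\}.$$
For general $\phi$, a Fourier series in the first variable shows that
\begin{equation}\label{series}
|u^\phi,w^\phi|_r\lesssim\|\phi\|_{C^{l+3}}[u,w]_{l,r},\qquad r\le2.
\end{equation}

\begin{lemma}\label{three}
Let \eqref{model} hold on $\Delta_{3R}\times(-S,S)$, in case {\rm(I)} or
{\rm(II)}, with $\kappa\ge R^{-K}$. Suppose that the coefficients of the
$\cR_i$ satisfy $(S\partial)^\gamma r=O(S^{-1})$ for all $\gamma$. Then for
each $l$ there is $l'=l'(l,K)$ such that
$$[u,w]_{l',1}\lesssim R^C[g,h]_{l,2}+R^{-K}[u,w]_{l,2}.$$
\end{lemma}

\begin{proof}
Put $\mu=R^{d+1}/S$. Integration by parts in $\theta$ gives
$$((\ol_0+\cR_1)u)^\phi=\od u^\phi-R^{-1}u^{(\overline\partial-\mathcal B)\phi}.$$
Here $\overline\partial$ acts on the first variable of $\phi$, and
$\mathcal B$ is a first order operator in the second variable with
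coefficients $O(\mu)$ in $C^\infty$.

Fix an integer $J\ge K+1$ and let $\phi_0\in C_0^\infty(-1,1)$,
$\|\phi_0\|_{C^{l+J+5}}\le1$. With $\chi\in C_0^\infty(\Delta_3)$ equal to
$1$ on $\Delta_2$, define
\begin{equation}\label{iter}
\phi_{i+1}=\frac1{\pi\zeta}*(\chi\mathcal B\phi_i),\qquad
\phi=\phi_0+\dots+\phi_{J-1}.
\end{equation}
Then $\phi=\phi_0+O(\mu)$. Over $\Delta_2$ we have
$(\overline\partial-\mathcal B)\phi=-\mathcal B\phi_{J-1}=O(\mu^J)$. Both
bounds hold in $C^{l+4}$. Construct $\phi'=\phi_0+O(\mu)$ in the same way
for $L_0+\cR_3$ and $D$.

The pair $(u^\phi,w^{\phi'})$ solves the system of Lemma \ref{planar} with
data
$$g^{\phi'}+u^{O(R^C\mu)}+w^{O(\mu^J)},\qquad
h^\phi+w^{O(\mu)}+\kappa^{-1}u^{O(\mu^J)},$$
where the superscripts denote test functions of the indicated size in
$C^{l+3}$. Since $\mu^{J-1}\le\sqrt\kappa$, that lemma and \eqref{series}
give
$$[u,w]_{l+J+5,r}\lesssim R^C[g,h]_{l,r'}+(R^C\mu+R^{-1})[u,w]_{l,r'}.$$
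Choose $C_1$ so that $R^C\mu\le R^{-1}$, and iterate over intermediate
radii.
\end{proof}

\begin{lemma}\label{liou}
Let $\ell\ge0$ on $\C$. Let $u,w$ solve \eqref{model} on $\C\times\R$ with
$\cR_i=0$ and $g=h=0$, and let their $L^1(Q_R)$ norms grow at most
polynomially. Suppose that either {\rm(I)} holds for all $R$ and their
spectrum in $\theta$ is a compact subset of $(\frac12,2)$, or {\rm(II)}
holds and it is a compact subset of $(-2,-\frac12)$. Then $u=w=0$.
\end{lemma}

\begin{proof}
If $\kappa=0$, replace $\kappa$ by $R^{-K}$ and $h$ by $-w$; for large $K$
this respects (I). Whether or not $\kappa=0$, Lemma \ref{three} gives
$[u,0]_{l',1}\lesssim R^{K_1-K/2}$, uniformly in $\xi$ in the relevant
interval, with $K_1$ independent of $K$. Take $K>2K_1$ and $\phi=1$ near
$0$, and let $R\to\infty$. The Fourier transform of $u$ in $\theta$ then
vanishes on that interval, so $u=0$.

If $\kappa>0$, it follows that $w=0$. If $\kappa=0$, then $L_0w=0$. So
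$(\overline w,0)$ is a solution in case (II) with $\nu=0$, and again $w=0$.
\end{proof}

\subsection{Reduction to a pointwise inequality}

Let $Y=\ell^q(L^p)$ if $\X^s=B^s_{p,q}$, and $Y=L^p(\ell^2)$ if
$\X^s=H^s_p$. We consider sequences $(v_j)_{j\ge j_0}$ of nonnegative
functions on $\Omega$, with $j_0$ large, extended by zero in both $x$ and
$j$. Set
$$(\A_Mv)_j(x)=\sum_{|k-j|\le3}\int_{Q_{2^{\delta j}}}
\frac{v_k(\Phi_{x,2^j}(\zeta,\theta))}
{|\zeta|^{3/2}(1+|\zeta|+|\theta|)^M}\,d\zeta\,d\theta.$$

\begin{lemma}\label{avg}
For some $M_0$, $\A_{M_0}$ is bounded on $Y$.
\end{lemma}

\begin{proof}
Let $E_j^{r,R}v(x)$ be the mean of $v\circ\Phi_{x,2^j}$ over $|\zeta|<r$,
$|\theta|<R$. Up to shifts of the index, $\A_M$ is dominated by
$\sum r^{1/2}R^{1-M}E^{r,R}$, summed over dyadic $r\le R$ and
$1\le R\lesssim2^{\delta j}$. It suffices to show that $E^{r,R}$ has norm
$O(R^C)$.

By Lemma \ref{scale}(ii), its adjoint is dominated by a multiple of
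$R^CE^{rR',R'}$, with $R'\asymp R^C$. This gives the bound on $L^\infty$
and $L^1$, and hence on $\ell^q(L^p)$.

By the same lemma, the nested sets $\Phi_{x,\tau}(Q_1)$ have the engulfing
and doubling properties. Their maximal operator $\mathcal M$ is therefore
bounded on $L^p$ for $p>1$ \cite[Ch.~I]{St}. The set of this family with
radius $r\rho(x,2^j)$ has height $O(R^{d+2})$ in the chart $\Phi_{x,2^j}$.
Hence $E^{r,R}_jv\lesssim R^C\mathcal M\mathcal M_tv$, where $\mathcal M_t$
is the Hardy--Littlewood operator in $t$. So $E^{r,R}$ and its adjoint have
norm $O(R^C)$ on $L^p(\ell^\infty)$, $1<p<\infty$. Duality gives the bound
on $L^p(\ell^1)$, and interpolation gives it on $L^p(\ell^2)$.
\end{proof}

Suppose now that $Pu\in\X^s$ near $x_0\in\U$. The operator $P$ is elliptic
at the covectors with zero $t$-component. Choose a pseudodifferential
operator $\Gamma$ of order $0$, compactly supported near $x_0$, which is
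smoothing near these covectors and microlocally the identity near the
characteristic covectors over $x_0$. Near $x_0$, elliptic regularity gives
$(1-\Gamma)u\in\X^{s+2}$, so $P\Gamma u\in\X^s$. Since $(G_\sigma)$ forces
$\sigma\ge-1$, we may replace $u$ by $\Gamma u$.

Thus $u$, $w$ and $f=Pu$ have compact support in $\U$, and their Fourier
transforms decrease rapidly in a cone about the plane of zero
$t$-frequency. In particular they are continuous in $z$ with values in a
Sobolev space in $t$. Take $\psi\in C_0^\infty(\frac12,2)$ with
$\sum_j\psi(2^{-j}\xi)=1$ for $\xi>0$. For each choice of sign put
$u_j=\psi(\pm2^{-j}T)u$, and define $w_j,f_j$ likewise.

These functions are bounded by a power of $2^j$, and are $O(2^{-j\infty})$
away from the support of $u$. Off the cone just mentioned they form an
ordinary Littlewood--Paley decomposition. So $u\in\X^s$ near $x_0$ if and
only if, for both signs, $(2^{js}u_j)\in Y$ on a neighborhood of $x_0$. The
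same holds for $f$.

Let $\tau=2^j$. Up to errors $O(\tau^{-\infty})$, multiplication by a fixed
smooth function moves $t$-frequencies by $o(\tau)$. This has the following
consequence.
\begin{itemize}
\item[(F)] Let a term of the rescaled system be integrated in $\theta$
against a fixed Schwartz function that sees only the frequencies
$\pm\xi\in[\frac14,4]$. With an error $O(\tau^{-\infty})$, we may replace
$u$ by $\sum_{|k-j|\le3}u_k$, likewise $w$ and $f$, and restrict the
integral to $|\theta|<\tau^\delta$.
\end{itemize}

With $\rho,\alpha$ evaluated at $(x,2^j)$, define
$$W_j(x)=\mathfrak a\rho^{-2}|u_j(x)|+\mathfrak b\rho^{-1}|w_j(x)|,\qquad
F_j(x)=|f_j(x)|,$$
where $(\mathfrak a,\mathfrak b)$ is one of $(\alpha,\sqrt\alpha)$,
$(\alpha,1)$, $(1,1)$.

\begin{lemma}\label{red}
Assume $(G_\sigma)$ and let $\eps\ge0$. Suppose that, for each sign, one of
the three choices of $W$ has the following property: for all $M,K,\eta>0$
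there is $C'$ such that, on $\Omega$,
\begin{equation}\label{key}
W_j\le\eta(\A_MW)_j+C'2^{\eps j}(\A_MF)_j+C'2^{-Kj}.
\end{equation}
Then $u\in\X^{s-\sigma-\eps}$ near $x_0$.
\end{lemma}

\begin{proof}
Let $B$ be a small closed ball about $x_0$. For $0<\iota<1$ put
$$\omega_j(x)=2^{j(s-\eps)}\big(1+2^{j/d}\operatorname{dist}(x,B)\big)^{-J}
(1+\iota2^j)^{-J}.$$
For $J$ large, $\omega W\in Y$, and $(2^{\eps j}\omega_jF_j)$ is bounded in
$Y$ uniformly in $\iota$.

If $x'\in\Phi_{x,2^j}(Q_R)$ and $|k-j|\le3$, then
$|x-x'|\lesssim R2^{-j/d}$, so $\omega_j(x)\lesssim R^J\omega_k(x')$. With
$M=M_0+J$ we therefore have $\omega\A_Mv\lesssim\A_{M_0}(\omega v)$,
uniformly in $\iota$. Multiply \eqref{key} by $\omega_j$, with $\eta$ small
and $K$ large, and use Lemma \ref{avg} to absorb the first term on the
right. Letting $\iota\to0$ shows that $(2^{j(s-\eps)}W_j)\in Y$ on $B$.
Finally, $(G_\sigma)$ gives $|u_j|\lesssim2^{\sigma j}W_j$ on $B$.
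\end{proof}

Given $(x,j)$, let $U_*$ and $V_*$ be
$\mathfrak a\rho^{-2}u_j\circ\Phi_{x,2^j}$ and
$\mathfrak b\rho^{-1}w_j\circ\Phi_{x,2^j}$ on the plane $\theta=0$, with
the factors frozen at $(x,2^j)$. Thus $W_j(x)=|U_*(0)|+|V_*(0)|$.

\begin{lemma}\label{cauchy}
For all $M,\eta>0$ there is $\varphi\in C_0^\infty(\Delta_1)$, independent
of $(x,j)$, such that
$$W_j(x)\le\eta\,\big(\A_M(W+F)\big)_j(x)+\Big|\int\varphi U_*\Big|
+\Big|\int\overline\varphi V_*\Big|+O(2^{-j\infty}).$$
\end{lemma}

\begin{proof}
Apply $\psi(\pm T)$ to the system for \eqref{UV}. In all three
normalizations the coupling factors $\mathfrak a/\mathfrak b$,
$\alpha\mathfrak b/\mathfrak a$ and $\mathfrak b$ are at most $1$. By (F)
and Lemma \ref{scale}(ii), for $|\zeta|<1$,
$$|\partial_{\oze}U_*|+|\partial_\zeta V_*|\lesssim
\sum_{|k-j|\le3}\int_{|\theta|<\tau^\delta}
\frac{(W_k+F_k)(\Phi_{x,\tau}(\zeta,\theta))}{(1+|\theta|)^M}\,d\theta
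+O(\tau^{-\infty}).$$
Apply Cauchy's formula at $0$ to $\chi U_*$, and its conjugate to
$\chi V_*$, where the cut-off $\chi\in C_0^\infty(\Delta_r)$ equals $1$
near $0$. On its support $|\zeta|^{-1}\le r^{1/2}|\zeta|^{-3/2}$. Take $r$
small and $\varphi=\chi_{\oze}/(\pi\zeta)$.
\end{proof}

\section{Proof of Proposition \ref{p1}}

We prove \eqref{key} with $(\mathfrak a,\mathfrak b)=(\alpha,\sqrt\alpha)$,
for both signs. Only large $j$ need be considered. Let $\tau=2^j$ and
$R=\tau^{\eps'}$, with $\eps'$ so small that $S=R^{C_1}\le\tau^\delta$.

By \eqref{d}, $\kappa\asymp\alpha$ is bounded below by a power of $R$. So
Lemma \ref{three} applies to \eqref{UV}, with an arbitrarily large negative
power of $R$ in its last term. For $l$ large, $[U,V]_{l,2}$ is bounded by a
fixed power of $\tau$.

If $\|\phi\|_{C^l}\le1$, the Fourier transform of $\phi(\theta/S)$ at
$\xi'$ is $O(S|S\xi'|^{-l})$. Hence, given $K'$, for large $l$ we may
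replace $f$ by $\sum_{|k-j|\le3}f_k$ in $[g,0]_{l,2}$ with an error
$O(\tau^{-K'})$. Uniformly for $\pm\xi\in[\frac12,2]$, we obtain
$$[U,V]_{l',1}\lesssim R^CS^{M+2}(\A_MF)_j(x)+\tau^{-K}.$$

Fix $\phi\in C_0^\infty(-1,1)$ equal to $1$ near $0$. The kernel of
$\psi(\pm T)$ decreases rapidly, so
$$(U_*,V_*)=\frac1{2\pi}\int\psi(\pm\xi)\,
\big(U^\phi,\sqrt\alpha\,V^\phi\big)\,d\xi+O(\tau^{-\infty}).$$
Thus $\int_{\Delta_1}(|U_*|+|V_*|)$ obeys the same bound as
$[U,V]_{l',1}$. Choose $\eps'$ so that $R^CS^{M+2}\le\tau^\eps$. Lemma
\ref{cauchy} then gives \eqref{key}, and Lemma \ref{red} completes the
proof. \qed

\section{Proof of Proposition \ref{p2}}

Replacing $t$ by $-t$ if necessary, assume $\lambda\ge0$ in $\U$. We prove
\eqref{key} with $\eps=0$. We take $(\mathfrak a,\mathfrak b)=(\alpha,1)$
for the sign $+$, and $(\mathfrak a,\mathfrak b)=(1,1)$ for the sign $-$.

If \eqref{key} fails for some $M,K,\eta$, there is a sequence of pairs
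$(x,j)$ along which
\begin{equation}\label{contra}
(\A_MW)_j(x)\le\eta^{-1}W_j(x),\qquad
(\A_MF)_j(x)+2^{-Kj}=o(W_j(x)).
\end{equation}
Necessarily $j\to\infty$, and we may assume that
$x\to x_\infty\in\operatorname{supp}u$. We may also assume that
$A_0,b,\kappa$ converge. In the limit $\ell$ and $b$ are nonzero, and
$\ell\ge0$, $b\ge0$, $\kappa b\le\kappa_0$ on all of $\C$.

Divide $(\mathfrak aU/\alpha,V,g)$ by $W_j(x)$, keep only the pieces with
$|k-j|\le3$, and restrict to $Q_{\tau^\delta}$. By \eqref{contra} and Lemma
\ref{scale}(ii), the first two components are bounded in $L^1$ with the
weight $(1+|\zeta|+|\theta|)^{-M-C}$, and the third tends to zero in that
space. Along a subsequence the first two converge weakly to measures
$U_\infty,V_\infty$ of polynomial growth.

The errors in (F) are $o(W_j(x))$, and the coefficients of the $\cR_i$ are
small. So we may pass to the limit in the equations, tested against
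functions that see only the frequencies $\pm\xi\in[\frac14,4]$. Put
$(u',w')=\psi(\pm T)(U_\infty,V_\infty)$.

For the sign $+$, $(u',w')$ solves \eqref{model} in case (I), with
$\cR_i=0$ and $g=h=0$. For the sign $-$, the polynomials $\alpha b$ tend to
the constant $a_0=a(x_\infty)$, and the limiting system is
$$\ol_0u'=(1+a_0)^{-1}w',\qquad L_0w'=a_0\ell\,Tu'.$$
This is case (II) for the pair $(u',w'/(1+a_0))$, with $\nu=a_0/(1+a_0)$.

In both cases $u',w'$ are measures in $\zeta$, smooth in $\theta$, with
polynomial growth. By the equations, so are $\partial_{\oze}u'$ and
$\partial_\zeta w'$. Hence $u',w'$ are locally integrable, and Lemma
\ref{liou} gives $u'=w'=0$.

It follows that $\int\varphi U_*$ and $\int\overline\varphi V_*$ are
$o(W_j(x))$ for each fixed $\varphi\in C_0^\infty(\Delta_1)$. Lemma
\ref{cauchy}, with $\eta/2$ in place of $\eta$, and \eqref{contra} now give
$W_j(x)\le(\frac12+o(1))W_j(x)$. This contradiction proves \eqref{key}, and
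Lemma \ref{red} applies. \qed

\section{Proof of Proposition \ref{p3} (Optimality)}

By the closed graph theorem, for smooth $u$ supported in a fixed compact
subset of $\U$,
\begin{equation}\label{cg}
\|u\|_{\X^{s-\sigma}}\lesssim\|Pu\|_{\X^s}+\|u\|_{\X^{s-\sigma-1}}.
\end{equation}
Consider a family of pairs $(x,\tau)$, with $x$ in a compact subset of
$\U$. Suppose that Lemma \ref{scale}(i) holds for it, for some $d$ and
$\delta$, with $\xi\ell\ge0$ on all of $\C$, where $\xi=\pm1$. We first
show that $\rho^2\lesssim\tau^\sigma\alpha$ for such a family.

Take a polynomial $\Psi$ with bounded coefficients and
$\Psi_{\oze}=\xi A_0$. The Laplacian of $2\re\Psi$ is $4\xi\ell\ge0$. Given
$K$, restrict the measure $4\xi\ell\,d\zeta/2\pi$ to a fixed disc on which
its mass exceeds $2K+6$, and let $p_0$ be its logarithmic potential. Then
$\varphi=2\re\Psi-p_0$ is subharmonic and locally uniformly bounded, and
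$e^{p_0}\gtrsim(1+|\zeta|)^{2K+6}$.

Let $\chi\in C_0^\infty(\Delta_2)$ equal $1$ on $\Delta_1$. H\"ormander's
theorem \cite[Theorem 4.4.2]{H} provides $v$ with
$$v_{\oze}=\chi_{\oze}/\zeta,\qquad
\int|v|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le
\int|\chi_{\oze}/\zeta|^2e^{-\varphi}\lesssim1.$$
The function $U_0=(\chi-\zeta v)e^{-\Psi}$ satisfies $\od U_0=0$,
$|U_0(0)|\asymp1$ and $\|(1+|\zeta|)^KU_0\|\lesssim1$. By interior
estimates, if $K$ is large, any prescribed number of its derivatives decay
at any prescribed polynomial rate.

Take $S=\tau^\delta$ and $R=S^{1/(d+2)}$, and define
$$u\circ\Phi_{x,\tau}=e^{i\xi\theta}U_0(\zeta)\chi(\zeta/R)\,\phi(\zeta/R,\theta/S).$$
Apart from the derivative of $\chi$, the equation $\ol u=0$ reads
$\overline\partial\phi=\mathcal B\phi$, with $\mathcal B$ of the kind
considered in Lemma \ref{three} and $\mu=1/R$. Construct $\phi$ by
\eqref{iter} from a fixed $\phi_0\neq0$. For $J$ and $K$ large, $\ol u$ and
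any prescribed number of its derivatives are smaller than any prescribed
power of $1/\tau$.

By \eqref{P} and Lemma \ref{scale}(i), both $u$ and $\rho^2\alpha^{-1}Pu$
then have the form $e^{i\xi\theta}\beta$ in the chart. Here $\beta$ is
supported in $Q_S$, and
$\partial_{\zeta,\oze}^\gamma(S\partial_\theta)^l\beta=O((1+|\zeta|)^{-3})$
up to a prescribed order.

Put $\mathfrak v=\rho^2S/\tau$. In the original variables, the derivatives
of order $i$ of such a function have $L^p$ norm
$O(\tau^i\mathfrak v^{1/p})$. Its part with $t$-frequency of modulus below
$\tau/2$ is smaller than a prescribed power of $1/\tau$. So its
$B^{s'}_{p,1}$ norm is $O(\tau^{s'}\mathfrak v^{1/p})$, for all $p$ and all
$s'$ in a prescribed bounded interval. Since
$$\mathfrak v\lesssim\|u\|_{L^2}^2\lesssim
\|u\|_{\X^{s-\sigma}}\|u\|_{B^{\sigma-s}_{p',1}},$$
we also have
$\|u\|_{\X^{s-\sigma}}\gtrsim\tau^{s-\sigma}\mathfrak v^{1/p}$. Thus
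\eqref{cg} gives $\tau^{-\sigma}\lesssim\alpha\rho^{-2}+\tau^{-\sigma-1}$,
which proves our assertion.

Suppose that $\lambda\ge0$ in $\U$. Then $\ell\ge-O(\tau^{-\delta})$ on
$\Delta_{\tau^\delta}$, and $|\ell|\lesssim\tau^{-\delta}|\zeta|^{2d}$
outside that disc. Adding a large multiple of the small function
$\tau^{-\delta}\zeta(1+|\zeta|^{2d})$ to $A_0$ makes $\ell\ge0$ everywhere.
So $(G_\sigma)$ holds. The case $\lambda\le0$ is symmetric.

In general, given $(x,\tau)$, choose $x'\in H(x,\rho)$ with
$\tau\rho^2|\lambda(x')|=1$. By Lemma \ref{scale}, $|\ell(0)|\asymp1$ in
the chart at $(x',\tau)$. For $\tau'=\tau^{1+\eps}$ it follows that
$$\rho(x',\tau')\asymp\tau^{-\eps/2}\rho(x,\tau),\qquad
\alpha(x',\tau')\lesssim\alpha(x,\tau).$$
In the chart at $(x',\tau')$, the nonlinear terms of $A_0$ have
coefficients $O(\tau^{-\eps/2})$ and may be moved into $r_1$. Then $\ell$
is constant, so our assertion applies to $(x',\tau')$. It gives
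$\rho(x,\tau)^2\lesssim\tau^{\eps+(1+\eps)\sigma}\alpha(x,\tau)$, and
$\eps>0$ is arbitrary. \qed

\section{Proof of Proposition \ref{p4} (Failure of the endpoint)}

Here $\lambda=x_1$ and $\alpha\ge\rho^2$, so (H1), (H2) and $(G_0)$ hold.
Let $\od=\partial_{\oz}+\tau x_1^2/2$, and consider the form
$$q(v)=\|\od v\|^2+\|\sqrt a\,Dv\|^2,\qquad v\in H^1_0(\Delta_1).$$
We have $q(v)\gtrsim\|v\|^2$ uniformly in $\tau\in\R$. For large $|\tau|$
this follows from \eqref{c1} with $b=a$, since $m\ge1$ and
$\tilde b\lesssim1$. For bounded $\tau$ it follows by conjugating $\od$ to
$\partial_{\oz}$.

Let $G_\tau$ be the inverse of the associated Dirichlet operator. Applying
$-G_\tau$ to the Fourier transform in $t$, we solve $Pu_0=f$ in
$L^2(\Delta_1\times\R)$ for every $f$ in that space. Since $P$ is
hypoelliptic by Proposition \ref{p1}, it has loss $0$ at $L^2$.

Suppose that $P$ has loss $0$ at $C^s_*$, $s>0$. The closed graph theorem
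gives
$\|\chi u\|_{C^s_*}\lesssim\|Pu\|_{C^s_*(\U')}+\|u\|_{L^2(\U')}$
for a small ball $\U'$ about $0$ and $\chi\in C_0^\infty(\U')$. Applied to
$e^{i\tau t}G_\tau f$, this yields, for some $r_0>0$ and large $\tau$,
\begin{equation}\label{sup}
\sup_{\Delta_{r_0}}|G_\tau f|\lesssim\|f\|_\infty+\tau^{-s}\|f\|_{C^s_*},
\qquad f\in C_0^\infty(\Delta_1).
\end{equation}

Let $N\to\infty$ and, in the rest of this section, set
$$\rho=e^{-4N^2/3},\quad\tau=\frac1{N\rho^3},\quad
x_1=\rho(N+X),\quad x_2=\sqrt{N\rho}+\rho Y.$$
Remove a factor $e^{iNY}$ from all functions and use the measure $dX\,dY$.
With $B=\partial_X+i\partial_Y+2X+X^2/N$, we have
$$4q(v)=\rho^{-2}\|Bv\|^2+\big\|(X-2\sqrt{N\rho}\,Y-\rho Y^2)B^*v\big\|^2.$$
At frequency $\eta$ in $Y$, $B$ becomes
$B_\eta=e^{-\Psi}\partial_Xe^{\Psi}$, where, with $X'=X+2N$,
\begin{equation}\label{Psi}
\Psi=X^2+\frac{X^3}{3N}-\eta X
=\frac43N^2+2N\eta-\eta X'-X'^2+\frac{X'^3}{3N}.
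\end{equation}

Fix $0\le g\in C_0^\infty(-1,1)$, $g\not\equiv0$. Define uniformly bounded
positive operators $K_N$ on $L^2(\R)$ by
$$(K_Nh,h)=(G_\tau(g\otimes h),g\otimes h)=\sup_v\frac{|(v,g\otimes h)|^2}{q(v)},$$
where $g\otimes h=g(X)h(Y)$ is restricted to the disc. Let $K$ be a weak
limit of a subsequence. We claim:
\begin{itemize}
\item[(a)] $|(Kh,h')|\lesssim\|h\|_\infty\|h'\|_1$ for $h,h'\in C_0^\infty(\R)$;
\item[(b)] $(Kh,h)=0$ if $\hat h\in C_0^\infty(-1,0)$;
\item[(c)] $(Kh,h)\gtrsim\|h\|^2$ if $\hat h\in C_0^\infty(0,1)$.
\end{itemize}

Property (a) follows from \eqref{sup}, because $N/\rho=o(\tau)$.

For $|\eta|\le1$, the second expression in \eqref{Psi} shows that
$\|e^\Psi\|_{L^2(-\infty,1)}\lesssim\rho^{-1}e^{2N\eta}$. Integrating
$\partial_X(e^\Psi\hat v)$ from $-\infty$ gives
$$|\hat v(X,\eta)|\lesssim e^{2N\eta}\rho^{-1}\|B_\eta\hat v(\cdot,\eta)\|,
\qquad|X|\le1.$$
This proves (b).

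For (c), take $\hat v=\hat h(\eta)\chi(X')e^{-\Psi}$, where $\chi$ is
smooth, $\chi=0$ for $X'\le0$ and $\chi=1$ for $X'\ge1$. On its support
$\Psi\ge X^2/3-|X|$, so $v$ is bounded in $\mathcal S(\R^2)$. Cutting it
off to the disc therefore causes only errors $O(\rho^\infty)$. By
\eqref{Psi},
$\rho^{-1}\|B_\eta\hat v\|\lesssim e^{-2N\eta}|\hat h(\eta)|$. Hence
$\limsup q(v)\lesssim\|h\|^2$, while $(v,g\otimes h)\gtrsim\|h\|^2$, with
constants independent of $h$. This proves (c).

We finish with an averaging device used by Rudin \cite{R}. Average the
conjugates of $K$ by the translations in $[-n,n]$, and take a weak limit as
$n\to\infty$. The result is a self-adjoint Fourier multiplier that still
satisfies (a)--(c). By (a) it is bounded on $L^1$, so its symbol is
continuous. But the symbol vanishes on $(-1,0)$ and has a positive lower
bound on $(0,1)$. This is a contradiction. \qed

\section{Proof of Theorems \ref{t1} and \ref{t2}}

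By \eqref{d}, $(G_\sigma)$ holds for $\sigma=d/2$ and fails for
$\sigma<-1$. Theorem \ref{t1} now follows from Propositions
\ref{p1}--\ref{p4}.

For Theorem \ref{t2}, we have $\alpha=(|z|+\rho)^{2k}$, so
$$\rho^2/\alpha\le(|z|+\rho)^{2-2k},$$
with equality on the axis $z=0$. Away from the axis this is bounded. For
$x$ near the axis, let $x'$ be the point where the horizontal disc at $x$
meets it. Then $x\in H(x',|z|)$. If $|z|<\rho(x',\tau)$, Lemma
\ref{scale}(ii) gives $\rho(x,\tau)\asymp\rho(x',\tau)$. So in all cases
$|z|+\rho(x,\tau)\gtrsim\rho(x',\tau)$.

Every point of the axis in $\U$ has type at least $n$. Hence
$\rho(x',\tau)\gtrsim\tau^{-1/n}$ locally uniformly, and
$\rho(x',\tau)\asymp\tau^{-1/n}$ at a point of type $n$. Therefore
$(G_\sigma)$ holds if and only if $\sigma\ge2(k-1)/n$, and Theorem \ref{t1}
applies. Under \eqref{F}, $\lambda=2F_{z\oz}$ does not change sign near
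$0$, and $n=2m$. \qed

\end{document}
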